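\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newenvironment{para}[1]{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.}}{\par\medskip}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hrm}{\mathscr{H}_3}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\bar{k}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Oct}{Oct}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
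\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cd}{cdim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Groups of type $E_7$ and $E_8$ arising from Tits's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tits's construction produces a group of type $E_6$, $E_7$, or $E_8$ from an Albert algebra and a composition algebra. Garibaldi and Petersson determined its index in type $E_6$. We determine it in types $E_7$ and $E_8$, with one reservation: for one family of inputs in type $E_8$, isotropy is decided only up to extensions of odd degree. For that family, the direct analogue of the Garibaldi--Petersson criterion is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

An Albert algebra $A$ and a composition algebra $K$ of dimension 2, 4, or 8 determine, by Tits's construction \cite{Ti:const}, a simply connected group $G(A,K)$ of type $E_6$, $E_7$, or $E_8$. When $K$ has dimension 2, Garibaldi and Petersson \cite[Th.~0.2]{GP} gave a criterion for this group to be isotropic and deduced its index in the sense of \cite{Ti:Cl}. We drop the restriction on $K$ and ask:
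\begin{equation}\label{ques}
\text{\emph{What is the index of $G(A,K)$ when $K$ is any composition algebra?}}
\end{equation}
The base field $k$ has characteristic 0; for prime characteristic, see \ref{charp}. The main result concerns reduced Albert algebras.

\begin{thm}\label{MT}
Let $A$ be a reduced Albert algebra with coordinate algebra $C$, and let $K$ be a composition algebra of dimension $2$, $4$, or $8$. Consider the conditions:
\begin{enumerate}
\item[(1)] $G(A,K)$ is isotropic.
\item[(2)] Some $2$-Pfister form $\gamma$ satisfies $\gamma\cdot f_3(A)=f_5(A)$ and $\gamma\cdot[K]=0$.
\item[(3)] $f_5(A)$ vanishes over every extension of $k$ over which $K$ embeds in $C$.
\end{enumerate}
Then $(2)\Rightarrow(1)\Rightarrow(3)$, and the following hold.
\begin{enumerate}
\item[(a)] Condition $(1)$ implies $(2)$, except possibly when $K$ is an octonion algebra having no quadratic \'etale subalgebra in common with $C$.
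\item[(b)] Condition $(3)$ holds if and only if $G(A,K)$ is isotropic over some extension of odd degree.
\item[(c)] If $(1)$ holds and $\dim K\ge4$, the index of $G(A,K)$ is given by Table \ref{table}.
\end{enumerate}
\end{thm}

For $\dim K=2$, part (a) is due to Garibaldi and Petersson. The exception in (a) is needed: in Example \ref{counter}, (1) holds but (2) fails over every extension of odd degree. Division algebras behave differently. The octonion algebra $\Oct(J)$ in the next statement is recalled in \ref{jordan}, and $J^{(u)}$ denotes an isotope.

\begin{thm}\label{DT}
Let $A$ be an Albert division algebra.
\begin{enumerate}
\item[(a)] For $K$ a quaternion algebra, $G(A,K)$ is isotropic if and only if $K$ is split. The anisotropic kernel then has type $E_6$.
\item[(b)] For $K$ an octonion algebra, $G(A,K)$ is isotropic if and only if $K\cong\Oct(J^{(u)})$ for some $9$-dimensional subalgebra $J$ of $A$ and some nonzero $u\in J$ of trace zero. The anisotropic kernel then has type $E_6$ if $f_3(A)+[K]$ is a symbol, and type $E_7$ otherwise.
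\end{enumerate}
\end{thm}

This answers \eqref{ques} completely in type $E_7$. In type $E_8$ it does so outside the exceptional case of \ref{MT}(a). In that case there is only one possible isotropic index, and we decide whether it occurs \emph{up to an extension of odd degree}. We have not proved that (3) implies (1) in general. Along the way we settle a question from the ``Vista'' in \cite{GP}, on the groups of type $E_6$ built from an octonion algebra and an algebra of degree 3 with unitary involution (Cor.~\ref{vista}).

Parts of \eqref{ques} were known. Allison \cite{A88} treated the case $f_5(A)=0$ with $A$ reduced. The case $f_3(A)=[K]$ in type $E_8$ is the subject of \cite{GS}, which builds on \cite{Se}. In type $E_7$, Henke \cite{He} showed that the anisotropic kernel never has type $D_6$, and he constructed an invariant of degree 5 for a special class of these groups. In type $E_8$, Petrov and Rigby \cite{PR} found necessary conditions for isotropy, and they excluded kernels of type $E_7$ over fields without extensions of odd degree; see also \cite[Cor.~4.3]{GHZ}. Theorem \ref{MT}(c) excludes such kernels for reduced $A$ over any $k$.

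We prove that (2) implies (1) in \S\ref{suff}. In \S\ref{stab}, a general parabolic subgroup is made to cut out a subalgebra of $A$; this leads to (a), (c), and $(1)\Rightarrow(3)$ in \S\ref{nec}. Rational points in general position are used in a similar spirit, with symmetric subgroups, in \cite{PR} and \cite{GeP}. Part (b) is proved in \S\S\ref{mot}--\ref{odd} with Chow motives, following a pattern that goes back to Karpenko \cite{Ka:hyp} and was applied to exceptional groups in \cite{GPS} and \cite{GHZ}. Theorem \ref{DT} is proved in \S\ref{div}.

\section{Notation and reminders}

\begin{para}{Quadratic forms}\label{forms}
We put $\pf{a,b}=\qf{1,-a}\ot\qf{1,-b}$, write $\gamma'$ for the pure part of a Pfister form $\gamma$, and identify Pfister forms with symbols in mod 2 Galois cohomology. The norm of a composition algebra $K$ is $N_K$, and its symbol is $[K]$. By Springer's theorem, isotropy and isometry of quadratic forms can be tested over an extension of odd degree.

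For $C$ an octonion algebra, the \emph{Albert form} of $C$ and $K$ is
\[
q:=N_C'\perp\qf{-1}N_K' .
\]
We write $i(q)$ for its Witt index. The form $q$ is isotropic if and only if $C$ and $K$ have a common quadratic \'etale subalgebra. If $K$ is an octonion algebra, then $i(q)$ is 0, 1, 3, or 7. In that case $i(q)\ge3$ if and only if $C$ and $K$ have a common quaternion subalgebra, if and only if $[C]+[K]$ is a symbol \cite[\S X.5]{Lam}.
\end{para}

\begin{para}{Jordan algebras}\label{jordan}
Jordan algebras and their subalgebras are understood to be central simple of degree 3, unless they are called \'etale. See \cite{Jac} and \cite[\S19, Ch.~IX]{KMRT} for what follows.

For a composition algebra $D$ and a 2-Pfister form $\gamma$, let $\hrm(D,\gamma)$ be the algebra of 3-by-3 matrices over $D$ that are hermitian relative to a diagonalization of $\gamma'$. It is determined by $N_D$ and $\gamma\ot N_D$. Every reduced algebra, and in particular every algebra of dimension 6, has this form. For an Albert algebra $A=\hrm(C,\gamma)$ we have $f_3(A)=[C]$ and $f_5(A)=\gamma\cdot[C]$. By the coordinatization theorem, an Albert algebra $A$ containing $J=\hrm(D,\gamma)$ is $\hrm(C,\gamma)$ for some $C\supseteq D$, and $\Aut(A/J)=\Aut(C/D)$.

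An algebra $J$ of dimension 9 consists of the symmetric elements in an algebra with unitary involution $(B,\tau)$ of degree 3. Let $E$ be the center of $B$. There is a 2-Pfister form $\gamma$ over $k$ such that the trace form of $J$ is
\begin{equation}\label{trace}
\qf{1,1,1}\perp\qf{2}\,\gamma'\ot N_E
\end{equation}
and such that $J$ becomes $\hrm(E,\gamma)$ over every extension splitting $B$. There is such an extension of degree 1 or 3. We write $\Oct(J)$ for the octonion algebra with norm $\gamma\ot N_E$. The group $\SU(B,\tau)$ is isotropic if and only if $B$ and $\Oct(J)$ are both split.
\end{para}

\begin{para}{Groups}
For a Jordan algebra $J$ and a composition algebra $K$, Tits's Lie algebra is
\[
\g(J,K)=\Der(K)\oplus(K_0\ot J_0)\oplus\Der(J),
\]
where the subscript indicates trace zero. The group $\Aut(J)\times\Aut(K)$ acts on it, and $G(J,K)$ is the corresponding simply connected group. We ignore central isogenies when speaking of subgroups.

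Simple roots are numbered as in Bourbaki, and $X_i$ is the variety of maximal parabolic subgroups of type $\alpha_i$. It has a $k$-point if and only if $\alpha_i$ is circled in the index, and then it is a rational variety. A nonzero element $x$ of a simple Lie algebra $\g$ is \emph{extremal} if $[x,[x,\g]]\subseteq kx$. Equivalently, $x$ is a long root element over $\kb$. In types $E_6$, $E_7$, $E_8$, the lines spanned by extremal elements form the variety $X_2$, $X_1$, $X_8$ respectively.
\end{para}

\begin{lem}\label{levi}
If a reductive $k$-subgroup $S$ of a semisimple group lies in a proper parabolic $k$-subgroup, then $S$ centralizes a nontrivial split torus.
\end{lem}

\begin{proof}
By Mostow's theorem, $S$ lies in a Levi $k$-subgroup of the parabolic. The center of that Levi subgroup contains such a torus.
\end{proof}

\section{Sufficient conditions for isotropy}\label{suff}

\begin{para}{Symmetry}
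For composition algebras $C$ and $K$, we have
\begin{equation}\label{sym}
G(\hrm(C,\gamma),K)\cong G(\hrm(K,\gamma),C).
\end{equation}
Indeed, both Lie algebras are isomorphic to Vinberg's algebra, which is the sum of $\Der(C)$, $\Der(K)$, and the skew-hermitian matrices of trace zero over $C\ot K$ \cite{Vin}, \cite{A91}.
\end{para}

\begin{para}{The hyperbolic case}\label{hyp}
Let $C$ be an octonion algebra, and write $G_0(C,K)$ for the group \eqref{sym} with $\gamma$ hyperbolic. It contains the spin group of $N_C\perp\qf{-1}N_K$, which is the sum of $q$ and a hyperbolic plane. The plane gives a split torus of rank 1. For $K$ an octonion algebra, the centralizer of this torus has semisimple part $\Spin(q)$, obtained by deleting $\alpha_1$. For $K$ a quaternion algebra it has semisimple part $\Spin(q)\cdot\SL_1(K)$, obtained by deleting $\alpha_6$ \cite{A88}. So the index of $G_0(C,K)$ is the one shown in Table \ref{table}.
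\end{para}

\begin{table}[ht]
\begin{tabular}{lccc}
$K$ & $i(q)$ & circled vertices & anisotropic kernel\\ \hline
quaternion, division & 0 & 6 & $D_5\times A_1$\\
 & 1 & 1, 6 & $D_4\times A_1$\\
 & 3 & 1, 3, 4, 6 & $A_1\times A_1\times A_1$\\ \hline
quaternion, split & 1 & 1, 6, 7 & $D_4$\\
 & 5 & all & trivial\\ \hline
octonion & 0 & 1 & $D_7$\\
 & 1 & 1, 8 & $D_6$\\
 & 3 & 1, 6, 7, 8 & $D_4$\\
 & 7 & all & trivial
\end{tabular}
\medskip
\caption{Indexes of isotropic groups $G(A,K)$ with $A$ reduced}\label{table}
\end{table}

\begin{para}{Proof that (2) implies (1)}\label{imp21}
If (2) holds, then $A\cong\hrm(C,\gamma)$, and $\hrm(K,\gamma)$ does not change when $\gamma$ is replaced by the hyperbolic form. Two applications of \eqref{sym} give $G(A,K)\cong G_0(C,K)$, which is isotropic.\qed
\end{para}

In some cases (3) can be handled with quadratic forms alone. The next lemma applies whenever $\dim K=2$. Its proof uses the subform theorem in the same way as the last example of \cite{GP}.

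\begin{lem}\label{half}
Let $A=\hrm(C,\gamma)$, and suppose that $C$ contains a composition subalgebra $D$ of $K$ with $\dim K=2\dim D$. Then $(3)$ implies $(2)$.
\end{lem}

\begin{proof}
We may assume that $\gamma\ot N_C$ and $N_K$ are anisotropic, since otherwise (2) is clear. Write $N_K=N_D\perp\qf{-b}N_D$ and $N_C=N_D\perp\nu$, and put $\psi:=\nu\perp\qf{b}N_D$. Over any field where $\psi$ is isotropic, the doubling process embeds $K$ in $C$. So (3) says that $\psi$ is anisotropic and that $\gamma\ot N_C$ is hyperbolic over $k(\psi)$.

These two forms have a common value, so $\psi$ is a subform of
\[
\gamma\ot N_C=N_D\perp\nu\perp(\gamma'\ot N_C)
\]
by the subform theorem \cite[\S X.4]{Lam}. Cancelling $\nu$, we see that $N_K\perp(\gamma'\ot N_C)$ is isotropic. Hence $\gamma'\ot N_C$ represents $-n$ for some nonzero value $n$ of $N_K$. By \cite[\S X.1]{Lam}, $\gamma\ot N_C\cong\pf{n,c}\ot N_C$ for some $c\in k^\times$. The form $\pf{n,c}$ satisfies (2).
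\end{proof}

\section{Generic stabilizers}\label{stab}

\begin{lem}\label{gen}
Let $A$ be the Albert algebra over $\kb$.
\begin{enumerate}
\item[(a)] A general primitive idempotent $e$ and a general element $a$ generate a subalgebra isomorphic to $\hrm(\kb,\gamma)$, of dimension $6$.
\item[(b)] Two general elements $a,b\in A_0$ generate a subalgebra of dimension $9$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the idempotent $e$ and the Peirce-0 component of $a$ generate the span of a frame $e=e_1,e_2,e_3$. Relative to this frame, the $(2,3)$-component of $a$ is zero, and its $(1,2)$- and $(3,1)$-components have nonzero norm. We may coordinatize $A$ so that these two components are scalars, and the claim follows.

In (b), $a$ generates the span of a frame. Coordinatize $A$ so that the $(1,2)$- and $(3,1)$-components of $b$ are scalars. The remaining off-diagonal entry of $b$ generates a quadratic \'etale algebra $D$, so $a$ and $b$ generate the hermitian matrices over $D$.
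\end{proof}

\begin{prop}\label{cut}
Let $A$ be any Albert $k$-algebra.
\begin{enumerate}
\item[(a)] If $K$ is a quaternion algebra and $\alpha_6$ is circled for $G(A,K)$, then $A$ has a $6$-dimensional subalgebra $J$ such that $G(J,K)$ is isotropic.
\item[(b)] If $K$ is an octonion algebra and $\alpha_8$ is circled for $G(A,K)$, then $A$ has a $9$-dimensional subalgebra $J$ such that $\g(J,K)$ contains an extremal element.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X=X_6$ in case (a) and $X=X_8$ in case (b). We claim that, over $\kb$, the stabilizer in $\Aut(A)$ of a general point of $X$ is $\Aut(A/J)$ for a subalgebra $J$ of the stated dimension.

In case (a), $\g(A,K)$ becomes the Tits--Kantor--Koecher algebra of $A$. So the big cell of $X_7$ is identified with $A$, compatibly with $\Aut(A)$. The variety $X_6$ parametrizes the lines on $X_7$, and the lines meeting the big cell are the closures of the sets $a+\kb y$ with $y\ne0=y^\sharp$ \cite{LM}. For a general line, $y$ has nonzero trace, so we may take it to be a primitive idempotent $e$. An automorphism of $A$ preserving the line fixes $e$. It also fixes $a$, because the trace pairing with $e$ separates the points of the line. The claim follows from Lemma \ref{gen}(a).

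In case (b), the coroot of a long root of $\Der(K)$ grades $\g(A,K)$ in degrees $-2,\dots,2$, and $\Aut(A)$ preserves the grading. As $\Aut(A)$-modules, $\g_{\pm2}$ is trivial of dimension 1 and $\g_{\pm1}\cong A_0\oplus A_0\oplus\kb^4$. Thus $\g_2$ is a point of $X_8$ fixed by $\Aut(A)$. The big cell around it is equivariantly isomorphic to $\g_{-1}\oplus\g_{-2}$, and the claim follows from Lemma \ref{gen}(b).

Now $X(k)$ is dense in $X$, so the claim applies to some $x\in X(k)$. Its stabilizer $S$ is defined over $k$, and hence so is $J=A^S$. Over $\kb$ we have $A=\hrm(C,\gamma)$ and $J=\hrm(D,\gamma)$ with $\dim D\le2$. The group $S=\Aut(C/D)$ is $G_2$ or $\SL_3$. The algebra $\Der(A)$ is the sum of $\Der(C)$ and the skew-hermitian matrices of trace zero over $C$, so $\Der(A)^S=\Der(J)$. Therefore
\[
\g(A,K)^S=\g(J,K).
\]
In case (a), Lemma \ref{levi} shows that $G(J,K)$ is isotropic. In case (b), the semisimple group $S$ fixes an extremal element spanning $x$. This element lies in $\g(J,K)$ and is extremal there.
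\end{proof}

\section{Necessary conditions for isotropy}\label{nec}

In this section, $A$ is reduced with coordinate algebra $C$.

\begin{prop}\label{eight}
If $K$ is an octonion algebra and $\alpha_8$ is circled for $G(A,K)$, then $(2)$ holds.
\end{prop}

\begin{proof}
Take $J$ as in Prop.~\ref{cut}(b), and attach $E$ and $\gamma$ to it as in \ref{jordan}. We show that $\gamma$ satisfies (2). Since $\gamma$ is defined over $k$, this can be checked over an extension of degree 3. So we may assume that $J=\hrm(E,\gamma)$. Then $A\cong\hrm(C,\gamma)$, which gives $\gamma\cdot f_3(A)=f_5(A)$.

Put $A':=\hrm(K,\gamma)$. By \eqref{sym}, $G(J,K)\cong G(A',E)$. This is one of the groups studied in \cite{GP}, and $\alpha_2$ is circled in its index. If $E$ is split, this forces $A'$ to be split, so $[K]=0$. Suppose that $E$ is a field. The Rost invariant of $G(A',E)$ is the symbol $[K]$, and $\alpha_2$ is circled, so $E$ splits $K$ by \cite[Prop.~2.3]{GP}. For an Albert algebra $A'$ split by $E$, the group $G(A',E)$ is isotropic only if $f_5(A')=0$ \cite[Th.~0.2]{GP}. In both cases $\gamma\cdot[K]=0$.
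\end{proof}

\begin{para}{Proof of (a) and (c) for octonions}
Suppose that $G(A,K)$ is isotropic. If $\alpha_8$ is circled, then (2) holds, and \ref{imp21} and \ref{hyp} give the index.

Otherwise, by Tits's list \cite{Ti:Cl}, only $\alpha_1$ is circled and the anisotropic kernel has inner type $D_7$. It remains to see that $i(q)=0$. If not, one quadratic extension splits both $C$ and $K$, and hence the kernel. An anisotropic group split by a quadratic extension has a maximal torus on whose characters the Galois group acts by $-1$, namely the intersection of a Borel subgroup with its conjugate. For a group of inner type, this puts $-1$ in the Weyl group, which is false for $D_7$.\qed
\end{para}

\begin{para}{Proof of (a) and (c) for quaternions}
By \ref{imp21} and \ref{hyp}, it suffices to show that (1) implies (2). This is clear for split $K$, so let $K$ be a division algebra. It is the Tits algebra of $G(A,K)$, so $\alpha_7$ is not circled. By Tits's list, $\alpha_6$ or $\alpha_1$ is circled.

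If $\alpha_6$ is circled, take $J=\hrm(k,\gamma)$ as in Prop.~\ref{cut}(a). Then $A\cong\hrm(C,\gamma)$. By \eqref{sym}, $G(J,K)$ is the automorphism group of $\hrm(K,\gamma)$, that is, the group of type $C_3$ attached to the hermitian form $\gamma'$ over $K$. It is isotropic, so $\gamma'\ot N_K$ is isotropic and $\gamma\cdot[K]=0$.

If $\alpha_1$ is circled, let $K_t$ be the octonion algebra over $k((t))$ obtained by doubling $K$ with parameter $t$. Then $\g(A,K)$ gives a subalgebra of type $E_7$ in $\g(A,K_t)$, whose extremal elements are extremal in $\g(A,K_t)$. By Prop.~\ref{eight}, there is a symbol $\gamma$ over $k((t))$ with $\gamma\cdot f_3(A)=f_5(A)$ and $\gamma\cdot[K]\cdot(t)=0$. The mod 2 cohomology of $k((t))$ is $H^*(k)\oplus(-t)\cdot H^*(k)$. The projection $s$ onto the first summand is a ring homomorphism that takes symbols to symbols. Thus $s(\gamma)\cdot f_3(A)=f_5(A)$. Since $(t)\cdot(-t)=0$, we also have $s(\gamma)\cdot[K]\cdot(t)=0$, whence $s(\gamma)\cdot[K]=0$.\qed
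\end{para}

\begin{para}{Proof that (1) implies (3)}\label{imp13}
Extend scalars so that $K$ embeds in $C$. Then (a) applies, so (2) holds. As $[K]$ divides $[C]$, we get $f_5(A)=\gamma\cdot[C]=0$.

Restriction along an extension of odd degree is injective on mod 2 cohomology. So (3) also follows from isotropy over such an extension, which is one half of (b).\qed
\end{para}

\section{Motives}\label{mot}

Motives and the Chow groups $\Ch$ have coefficients in $\F$. An \emph{odd point} is a closed point of odd degree. A cycle class over a splitting field is \emph{$F$-rational} if it comes from the field $F$.

\begin{para}{Results used}\label{tools}
Let $X$ and $Y$ be projective homogeneous varieties under groups of inner type, and let $U(Y)$ be the upper motive of $Y$. The dimension of $U(Y)$ is the largest $n$ such that $\F(n)$ occurs in it over $\kb$. The canonical 2-dimension $\cd Y$ is the least dimension of a closed subvariety of $Y$ that has an odd point over $k(Y)$.
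\begin{enumerate}
\item[(i)] The motive of $Y$ is uniquely a sum of indecomposables. Each is a shift of the upper motive of a projective homogeneous variety under the same group. If each of $X$, $Y$ has an odd point over the function field of the other, then $U(X)\cong U(Y)$. If $Y$ has an odd point, then $U(Y)=\F$; otherwise every summand of the motive of $Y$ has even rank \cite{Ka:up}.
\item[(ii)] We have $\cd Y=\dim U(Y)$ \cite{Ka:cd}. This number is also the least $d$ for which there are a $k$-rational class $\beta$ of dimension $d$ and a $k(Y)$-rational class $\alpha$ of codimension $d$ on $Y$ with $\deg(\alpha\beta)$ odd \cite{Ka:prod}.
\item[(iii)] Let $M$ be a shifted summand of the motive of $X$, and let $F/k$ be an extension. Suppose that every $F(Y)$-rational class on $Y\times X$ is $k(Y)$-rational, that $\dim U(Y_F)=\dim U(Y)$, and that $U(Y_F)$ is a summand of $M_F$. Then $U(Y)$ is a summand of $M$. This is the case $N=U(Y)$ of \cite[Th.~1]{DC}, which generalizes \cite[Prop.~4.6]{Ka:hyp}.
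\item[(iv)] Let $R$ be a smooth projective quadric. Every $k(R)$-rational class on $Y$ of codimension less than $\lfloor(\dim R+1)/2\rfloor$ is $k$-rational \cite{Vi:gen}.
\end{enumerate}
\end{para}

We also need a form of the binary motive theorem. For quadrics it is due to Izhboldin and Vishik \cite{IV}; see \cite{Se} for related results on general varieties. We include a proof, modeled on \cite{KM} and on the compression used in \cite{Se}.

\begin{lem}\label{binary}
Suppose that $X$ has no odd point, and that $U(X)_F\cong\F\oplus\F(d)$ for $F=k(X)$. Then $d+1$ is a power of $2$.
\end{lem}

\begin{proof}
We may assume that $d>0$ and that $k$ has no proper extension of odd degree. By \ref{tools}(ii), some irreducible subvariety of $X$ of dimension $d$ has an odd point over $F$. By minimality, this point lies over the generic point of the subvariety, so it lifts to a resolution of singularities $Z$. The variety $Z$ is geometrically irreducible by our assumption on $k$, and it has no odd point over $k$. There are correspondences of odd multiplicity in both directions between $X$ and $Z$, so $U(X)$ is a summand of the motive of $Z$. The associated projector $\rho\in\Ch^d(Z\times Z)$ satisfies
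\[
\rho_F=1\times p+p'\times1
\]
for zero-cycles $p,p'$ of odd degree. In particular, both projections of $\rho$ equal $[Z]$.

Write $c=\sum c_m$ for the total Chern class of $-T_Z$ and $S=\sum S^j$ for the total Steenrod operation. For the projection $\pr$ along a factor $Z$, we have $S(\pr_*x)=\pr_*(c\cdot Sx)$ \cite[\S61]{EKM}. Half the degree is a well-defined map to $\F$ on $\Ch_0$ of each power of $Z$. Put
\[
b_{mn}:=\tfrac12\deg\bigl((c_m\times c_n)\cdot S^{d-m-n}\rho\bigr)\in\F\qquad(m,n\ge0,\ m+n\le d).
\]
From $\pr_{1*}((1\times c)\cdot S\rho)=S[Z]=[Z]$ and its mirror image, we get
\[
\sum_nb_{0n}=\sum_mb_{m0}=0\quad\text{and}\quad\sum_{m,n}b_{mn}=\tfrac12\deg c_d .
\]
Next, $S^d\rho=\rho^2$. Computing over $F$, the square of an integral lift of $\rho$ has degree $2\bmod4$. So $b_{00}=1$.

Now let $m,n>0$. Applying $S$ to $\rho=\rho\circ\rho$ expresses $b_{mn}$ as a sum of terms $\frac12\deg(c_l\,x\,y)$, where
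\[
x=\pr_{2*}((c_m\times1)\cdot S^i\rho)\quad\text{and}\quad y=\pr_{1*}((1\times c_n)\cdot S^j\rho).
\]
Both $x$ and $y$ vanish over $F$, because $S\rho_F=\rho_F$ and $\deg c_d$ is even. Their integral lifts are therefore divisible by 2 over $F$, so $b_{mn}=0$. Altogether, $\deg c_d\equiv2\bmod4$.

All Chern numbers of $Z$ are even. In the Lazard ring, the ideal of such classes is generated by elements $v_n$ of dimension $2^n-1$ for $n\ge0$; see \cite[\S2]{Se}. So $[Z]=\sum v_ny_n$ with $y_n$ homogeneous. The degree of the top Chern class of $-T$ is multiplicative. It is even on each $v_n$, and it is even in every positive dimension by the formula for $S(\pr_*x)$. If $d+1$ were not a power of 2, every $y_n$ would have positive dimension and 4 would divide $\deg c_d$.
\end{proof}

\section{Extensions of odd degree}\label{odd}

We now finish the proof of Theorem \ref{MT}(b).

\begin{para}{Setup}\label{setup}
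For the next two lemmas, $A$ is reduced, $K$ is an octonion algebra, and $i(q)\le1$. We suppose that the variety $X:=X_1$ for $G(A,K)$ has no odd point, and we put $F:=k(X)$.

Since (2) fails, $f_5(A)$ is not zero. Let $R$ be its quadric, of dimension 30. Condition (2) holds over $k(R)$, so $X$ is rational over $k(R)$, and
\begin{equation}\label{pure}
\text{$F(R)$ is purely transcendental over $k(R)$.}
\end{equation}
By Hoffmann's separation theorem \cite[Th.~26.5]{EKM}, the Witt index of $q$ does not grow over $k(R)$. So $i(q_F)=i(q)$. Over every extension of $F$, the index of $G(A,K)$ is given by Table \ref{table}.
\end{para}

The comparison of two varieties in the following proof also appears, for type ${}^2E_6$, in \cite[\S3]{GHZ}.

\begin{lem}\label{tate}
The motive $U(X)_F$ has exactly two Tate summands, $\F$ and $\F(d)$. Here $d=78$ if $i(q)=0$, and $d=45$ if $i(q)=1$.
\end{lem}

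\begin{proof}
By \cite{CGM} and \cite{Br}, the motive of $(X_j)_F$ is a sum of shifted motives of projective homogeneous varieties under the anisotropic kernel. They are indexed by the orbits of the Weyl group of the kernel on the Weyl orbit of the fundamental weight $\omega_j$. Those of positive dimension have no odd point, by the table and Springer's theorem, so they contribute no Tate summand. Each of the others corresponds to a weight $\mu$ orthogonal to the kernel. It contributes $\F(n)$, where $n$ is the number of positive roots $\alpha$ with $(\alpha,\mu)<0$.

If $i(q)=0$, the weights for $X$ are $\pm\omega_1$, which give $n=0$ and $n=78$.

If $i(q)=1$, the orthogonal complement of the kernel is spanned by the highest root $\theta=\omega_8$ and the highest root $\beta$ of $E_7$, and $\omega_1=\theta+\beta$. The positive roots outside the kernel are distributed as follows.
\[
\begin{array}{c|cccccc}
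((\alpha,\theta),(\alpha,\beta))&(2,0)&(0,2)&(1,1)&(1,-1)&(1,0)&(0,1)\\ \hline
\text{number of roots}&1&1&12&12&32&32
\end{array}
\]
For $X_1$, the weights $\pm\theta\pm\beta$ give $n=0,33,45,78$. For $X_8$, the weights $\pm\theta$ and $\pm\beta$ give $n=0,12,45,57$. By Theorem \ref{MT}(c), $X_1$ and $X_8$ have points over the same fields, so $U(X)\cong U(X_8)$. Only $n=0$ and $n=45$ are on both lists.

In either case, $\F$ is a summand of $U(X)_F$. By \ref{tools}(i), $U(X)$ has even rank, and so does every indecomposable summand of $U(X)_F$ that is not Tate. Hence the second Tate summand occurs as well.
\end{proof}

Let $Y_1$ be the quadric of $q$, let $Y_2$ be the variety of totally isotropic planes, and let $Y_3$ be a component of the variety of totally isotropic 7-spaces. They have a point exactly when $i(q)$ is at least 1, 3, 7 respectively.

\begin{lem}\label{down}
Suppose that $X$ has an odd point over $k(Y_j)$ for each $Y_j$ that has no $k$-point. Then $U(X)_F$ is a sum of Tate motives.
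\end{lem}

\begin{proof}
Suppose not. By \ref{tools}(i) and the table, $U(X)_F$ has a summand $U(Y_F)(n)$, where $Y$ is one of the $Y_j$ and $Y_F$ has no odd point. We check the hypotheses of \ref{tools}(iii).

The variety $X$ becomes rational over an odd degree extension of $k(Y)$. By homotopy invariance and transfer, every $F(Y)$-rational class on $Y\times X$ or on $Y$ is $k(Y)$-rational.

It remains to show that $\cd Y\le d:=\cd Y_F$, the reverse inequality being obvious. Choose classes $\alpha$ and $\beta$ for $Y_F$ as in \ref{tools}(ii). We have just seen that $\alpha$ is $k(Y)$-rational, so it suffices to show that $\beta$ is $k$-rational. By \eqref{pure} and \ref{tools}(iv), every $F$-rational class of codimension at most 14 is $k$-rational. There are three cases.
\begin{itemize}
\item $Y_1$ has dimension 12, so there is nothing more to prove.
\item $Y_2$ has dimension 21. Over $F$ or $F(Y_1)$, the anisotropic part of $q$ has dimension 12, because an anisotropic form of dimension 14 cannot have first Witt index 3 or 7 \cite[Th.~79.9]{EKM}. Over that field, $Y_2$ has points in the same extensions as the quadric of this 12-dimensional form. That form has first Witt index 2, so its quadric has canonical 2-dimension 9 \cite[\S90]{EKM}. Hence $d\ge9$, and $\beta$ has codimension at most 12.
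\item The ring of $F$-rational classes on $Y_3$ is generated by classes of codimension at most 6 \cite{Vi:Gr}, \cite[\S87]{EKM}. So all of them are $k$-rational.
\end{itemize}

By \ref{tools}(iii), $U(Y)(n)$ is a summand of the indecomposable motive $U(X)$. So $n=0$ and $U(Y)\cong U(X)$. Then $\F$ is a summand of $U(Y)_F$, although $Y_F$ has no odd point. This is a contradiction.
\end{proof}

\begin{para}{Proof of (b) for octonions}\label{boct}
Assume (3). We show that $X_1$ has an odd point by descending induction on $i(q)$, over all base fields at once. If $i(q)\ge3$, then (2) holds by Lemma \ref{half}. Let $i(q)\le1$, and suppose that $X_1$ has no odd point. Condition (3) persists under field extension, so the induction hypothesis lets us apply Lemma \ref{down}. Together with Lemma \ref{tate}, it gives $U(X_1)_F\cong\F\oplus\F(d)$ with $d=78$ or $d=45$. This contradicts Lemma \ref{binary}.\qed
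\end{para}

\begin{para}{Proof of (b) in the remaining cases}
For $\dim K=2$, use Lemma \ref{half}. Let $K$ be a quaternion division algebra satisfying (3), and write $K_a$ for its double with parameter $a$. Then (3) holds for $A$ and $K_t$ over $k((t))$. By \ref{boct}, the variety $X_1$ for $G(A,K_t)$ has a point over an extension of odd degree. Such an extension has the form $k'((\pi))$, where $[k':k]$ is odd and $\pi/t$ is a square.

Let $\sigma$ be the automorphism of $K_1$ that is $1$ on $K$ and $-1$ on $K^\perp$. Then $K_\pi$ is the twist of $K_1$ by $\sigma$ along $k'((\sqrt\pi))$. So we have a $k'((\sqrt\pi))$-point of the variety $X_1$ for $G(A,K_1)$ on which Galois conjugation acts as $\sigma$. Reducing it modulo $\sqrt\pi$ gives a parabolic $k'$-subgroup containing $\sigma$. The connected centralizer of $\sigma$ is $G(A,K)\cdot\SL_1(K)$, and it is isotropic over $k'$ by Lemma \ref{levi}. Since $K$ remains division over $k'$, the factor $G(A,K)$ is isotropic over $k'$. This completes the proof of Theorem \ref{MT}.\qed
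\end{para}

\section{The case where $A$ is a division algebra}\label{div}

In view of Prop.~\ref{cut}(b), the main task is to decide when $\g(J,K)$ has an extremal element, for $J$ of dimension 9 and $K$ an octonion algebra. The next lemma is a form of the trace computations in \cite[\S19]{KMRT}.

\begin{lem}\label{nbr}
Let $L$ be a cubic \'etale subalgebra of a $9$-dimensional algebra $J$. The restriction of the trace form to $L^\perp$ is a Pfister neighbor of the norm of $\Oct(J)$.
\end{lem}

\begin{proof}
The trace form of $L$ is $\qf{1,2,2\delta}$, where $\delta$ is the discriminant. Also $\qf{1,1,1}\cong\qf{1,2,2}$. Cancelling $\qf{1,2}$ in \eqref{trace} shows that the 6-dimensional form on $L^\perp$ is a subform of $\qf{2}(\qf1\perp\gamma'\ot N_E)$.
\end{proof}

\begin{para}{Tori}\label{tori}
Let $J$ be a division algebra of dimension 9, let $L$ be a cubic subfield, and put $T:=\Aut(J/L)^\circ$. Over $\kb$, the weights of $T$ on $L^\perp$ are $\pm\e_1,\pm\e_2,\pm\e_3$ with $\sum\e_i=0$, and they generate the character group. The Galois group acts on them through $S_3\times\{\pm1\}$. The first factor corresponds to $L$ and the second to a quadratic \'etale algebra $\Delta$. Thus
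\[
T=\{z\in L\ot\Delta\mid z\bar z=1,\ N_{L\ot\Delta/\Delta}(z)=1\}.
\]
A 6-dimensional $T$-module with these weights is isomorphic to $L\ot\Delta$. The nondegenerate invariant quadratic forms on it are
\[
q_\lambda(z):=\Tr_{L/k}(\lambda z\bar z)\qquad(\lambda\in L^\times).
\]
Fix $\lambda$ so that $q_\lambda$ is the trace form on $L^\perp$. For $u\in L^\times$, the operator $U_u$ acts on $L^\perp$ as multiplication by $u^\sharp=N_{L/k}(u)u^{-1}$. So the trace form of $J^{(u)}$ restricts to $q_{\lambda u^\sharp}$ on $L^\perp$. By Lemma \ref{nbr},
\begin{equation}\label{isot}
\text{$q_{\lambda u^\sharp}$ is a neighbor of the norm of $\Oct(J^{(u)})$.}
\end{equation}

For an octonion algebra $K$, call an embedding $j\colon T\to\Aut(K)$ \emph{admissible} if its nonzero weights on $K$ are the $\pm\e_i$. On the sum $V$ of the nonzero weight spaces, $N_K$ is then some $q_\mu$, a neighbor of $N_K$. Every $\mu\in L^\times$ arises in this way, up to a scalar, for some $K$. Indeed, after scaling, the hermitian form $\Tr_{L\ot\Delta/\Delta}(\mu z\bar w)$ of rank 3 has trivial discriminant. Then $\Delta\oplus(L\ot\Delta)$ is an octonion algebra on which the special unitary group of this form acts \cite{Jac:comp}.
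\end{para}

\begin{para}{A subgroup of type $A_2$}\label{Mj}
Given an admissible $j$, embed $T$ diagonally in $\Aut(K)\times\Aut(J)$. Let $M_j$ be the derived group of its centralizer in $G(J,K)$. The fixed space of $j(T)\times T$ in $\g(J,K)$ has dimension $2+2+2$, so it is a Cartan subalgebra. The root spaces of $M_j$ relative to it are the six lines in $(V\ot L^\perp)^T$. On these, $j(T)\times T$ has the weights $(\e,-\e)$ for $\e=\pm\e_i$.

The root spaces for $\e_1$ and $\e_2$ do not commute. This is because the corresponding weight vectors have nonzero commutator in $K$ and nonzero product in $J$. So $M_j$ has type $A_2$, say $M_j=\SU(B',\tau')$. Conjugation by $j(T)$ identifies $T$ with a maximal torus of its adjoint group.

On $K_0\ot J_0$, the Killing form is a nonzero multiple of the product of $N_K$ and the trace form. So its restriction to the sum of the root spaces of $M_j$ is similar to $q_{\lambda\mu}$. Applying Lemma \ref{nbr} to the symmetric elements of $(B',\tau')$, we find:
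\begin{equation}\label{Miso}
\text{$M_j$ is isotropic if and only if $B'$ is split and $q_{\lambda\mu}$ is isotropic.}
\end{equation}
\end{para}

\begin{prop}\label{six}
Let $J$ be a $9$-dimensional division algebra and $K$ an octonion algebra. Then $\g(J,K)$ has an extremal element if and only if $K\cong\Oct(J^{(u)})$ for some nonzero $u\in J$ of trace zero.
\end{prop}

\begin{proof}
\emph{Step 1. General extremal elements.} Work over $\kb$, and fix $L$ and $j$ as above. The extremal elements $z$ of $\Lie M_j\cong\mathfrak{sl}_3$ are the nilpotent matrices of rank 1. They form a variety of dimension 4, and their diagonal parts fill out the Cartan subalgebra of $\Lie M_j$. The Killing form pairs the coroots of $M_j$ with $\Lie j(T)$ and with $\Lie T$ through the characters $\pm\e_i$. So this Cartan subalgebra projects isomorphically onto both. Consequently, for general $z$, the components of $z$ in $\Der(K)$ and $\Der(J)$ are regular elements of $\Lie j(T)$ and $\Lie T$. Moreover, all six root components of $z$ are nonzero.

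The group $H:=\Aut(K)\times\Aut(J)^\circ$ has dimension 22. An element of $H$ carrying one such $z$ to another normalizes the 4-dimensional torus $j(T)\times T$. So the $H$-translates of these $z$ form a set of dimension at least $22+4-4$. The variety of extremal elements in type $E_6$ is irreducible of dimension 22, so a general extremal element is such a translate.

\emph{Step 2. Necessity.} If there is an extremal element over $k$, then there is one, $x$, to which Step 1 applies. The centralizers of its components in $\Der(J)$ and $\Der(K)$ are maximal $k$-tori $T$ and $T'$, and $T=\Aut(J/L)^\circ$ for a cubic subfield $L$. The nonzero weights of $T'\times T$ occurring in $x$ form a Galois-stable set. So they define over $k$ an admissible $j\colon T\to T'$ with $x\in\Lie M_j$.

Thus $M_j$ is isotropic, and so is $q_{\lambda\mu}$ by \eqref{Miso}. There is an invertible isotropic vector $z$: either $L\ot\Delta$ is a field, or $\Delta$ is split and $z\bar z$ takes every value. Put $u:=\lambda\mu z\bar z$, which has trace zero. Then $\lambda u^\sharp=N_{L/k}(u)/(\mu z\bar z)$, so $q_{\lambda u^\sharp}$ is similar to $q_\mu$. By \eqref{isot}, $K\cong\Oct(J^{(u)})$.

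\emph{Step 3. Sufficiency.} Given $u$, put $L:=k[u]$, a cubic field. By \ref{tori} and \eqref{isot}, there is an admissible $j\colon T\to\Aut(K)$ for which $\mu$ is a scalar multiple of $\lambda u^\sharp$. Then $q_{\lambda\mu}$ is similar to $q_u$, which is isotropic because $q_u(1)=0$.

We now modify $j$ so as to split $B'$. Let $\widetilde T$ be the inverse image of $T$ in $M_j$. The Tits class of $M_j$ is killed by 3. Over the center of $B'$, the group $H^2(-,\widetilde T)$ embeds in the Brauer group of a maximal \'etale subalgebra of $B'$, and that subalgebra splits $B'$. So the image of the Tits class in $H^2(k,\widetilde T)$ is also killed by 2, and hence is zero. Therefore some $\xi\in H^1(k,T)$ twists $M_j$ into a group with trivial Tits class, and we may take $\xi$ to be 3-primary.

Twisting $K$ by $j(\xi)$ gives an octonion algebra with an admissible embedding, and it replaces $M_j$ by its twist. The class $\xi$ dies over $L$, since $T_L$ splits over an extension of degree dividing 4. By Springer's theorem, the twist changes neither the isomorphism class of $K$ nor the isotropy of $q_{\lambda\mu}$. So we may assume that $B'$ is split. By \eqref{Miso}, $M_j$ is isotropic and therefore quasi-split. A vector in its highest root space is defined over $k$ and is extremal in $\g(J,K)$.
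\end{proof}

\begin{para}{Proof of Theorem \ref{DT}}
Suppose first that $K$ is split. Then the anisotropic kernel of $G(A,K)$ is the group of norm isometries of $A$. The circled vertices are $\alpha_7$ in type $E_7$, and $\alpha_7,\alpha_8$ in type $E_8$. Any $K$ is split by a quadratic extension, over which $A$ remains division. So no other vertex is ever circled. Part (a) follows, since $K$ is the Tits algebra.

In type $E_8$, Tits's list now shows that $G(A,K)$ is isotropic if and only if $\alpha_8$ is circled. Propositions \ref{cut}(b) and \ref{six}, with the inclusion $\g(J,K)\subset\g(A,K)$, give the criterion in (b).

Suppose that $G(A,K)$ is isotropic, and let $k'$ be a cubic extension over which $A$ is reduced. Form $q$ from $K$ and the octonion algebra with symbol $f_3(A)$. By Theorem \ref{MT}(c) and Springer's theorem, $\alpha_7$ is circled over $k'$ if and only if $i(q)\ge3$, that is, if and only if $f_3(A)+[K]$ is a symbol. In that case, the variety $X_7$ for the Levi subgroup of type $E_7$ has points over extensions of degrees 2 and 3. For every group of type $E_7$, this implies that $X_7$ has a rational point \cite[Cor.~3.5]{GiS}. So $\alpha_7$ is circled over $k$.\qed
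\end{para}

For $J$ reduced of dimension 9, the index of $G(J,K)$ is given by \eqref{sym} and \cite{GP}. The following corollary covers all other $J$.

\begin{cor}\label{vista}
Let $J$ be a $9$-dimensional division algebra and $K$ an octonion algebra. The group $G(J,K)$, of type $E_6$, is isotropic if and only if $K\cong\Oct(J^{(u)})$ for some nonzero $u\in J$ of trace zero. The circled vertices are then $\alpha_2,\alpha_4$ if $K$ is split, and $\alpha_2$ alone otherwise.
\end{cor}

\begin{proof}
The Tits class is that of $\SU(B,\tau)$, so it is not trivial. By Tits's list, the set of circled vertices is empty, $\{\alpha_2\}$, or $\{\alpha_2,\alpha_4\}$. So Prop.~\ref{six} gives the criterion. If $K$ is split, the group has $k$-rank at least 2. Conversely, suppose that $\alpha_2$ and $\alpha_4$ are circled. The anisotropic kernel then becomes trivial over a cubic extension that reduces $J$. The Rost invariant there is $[K]$, so $[K]=0$.
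\end{proof}

\section{Final observations}

We first show that the exception in Theorem \ref{MT}(a) cannot be removed.

\begin{eg}\label{counter}
Over $k=\mathbb{Q}(t_1,\dots,t_8)$, let $C$ and $K$ have norms $\pf{t_1,t_2,t_3}$ and $\pf{t_4,t_5,t_6}$, and put $A:=\hrm(C,\pf{t_7,t_8})$. The form $q$ is anisotropic. Over $k(\sqrt{t_1t_4},\sqrt{t_2t_5},\sqrt{t_3t_6})$ we have $K\cong C$ and $f_5(A)\ne0$. So (3) fails, and $X=X_1$ has no odd point. By Lemma \ref{tate} and \ref{tools}(ii), $\cd X=78$.

The group $G(A,K)$ is isotropic over $F=k(X)$. Suppose that (2) holds over an odd degree extension $F'$ of $F$. Then $A_{F'}$ contains a subalgebra $\hrm(F',\gamma)$ with $\gamma\ot N_K$ isotropic. The 6-dimensional subalgebras of $A$ form a single orbit under $\Aut(A)$, with stabilizer of type $G_2\times A_1$ and hence of dimension 35. The quadric of $\gamma\ot N_K$ has dimension 30. So (2) already holds over a subfield of $F'$ of transcendence degree at most 65 over $k$, and $X$ has a point over that subfield. This gives $\cd X\le65$, a contradiction. Thus (1) holds over $F$, while (2) fails over every odd degree extension of $F$.
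\end{eg}

\begin{para}{Prime characteristic}\label{charp}
Parts (a) and (c) of Theorem \ref{MT}, and the implications $(2)\Rightarrow(1)\Rightarrow(3)$, also hold when $k$ has characteristic $p>3$. To see this, choose a complete discrete valuation ring with residue field $k$ and fraction field $k_0$ of characteristic 0. Lift $A$ and $K$ by lifting their parameters. Tits's construction then gives a semisimple group scheme. By smoothness and properness, the index of the group and the Witt index of $q$ are the same over $k_0$ as over $k$. Condition (2) passes from $k$ to $k_0$ by lifting $\gamma$, and from $k_0$ to $k$ by a specialization homomorphism. This gives (a), (c), and $(2)\Rightarrow(1)$. The argument of \ref{imp13} then applies unchanged.
\end{para}

\begin{para}{What remains}
Condition (3) need only be tested over one field, namely the function field of (a component of) the variety of totally isotropic subspaces of $q$ of dimension $\dim K-1$. It is equivalent to (1) in the situation of Lemma \ref{half}, and whenever $k$ has no proper extension of odd degree. By Theorem \ref{MT}(b), it is equivalent to (1) in general precisely if isotropy of $G(A,K)$, for $A$ reduced, descends along extensions of odd degree. We leave this question open.
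\end{para}

\end{document}
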